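\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{{\rm SL}_3}
\newcommand{\PGL}{{\rm PGL}_3}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ra}{{\rm a}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bM}{{\bf M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
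\newcommand{\til}{\widetilde}

\begin{document}

\title[A short proof of the $\SL$-$\PGL$ duality]{A short proof that $\SL$-laminations give bases\\ for $\PGL$ cluster varieties for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~K.~Kim proved that the congruent $\SL$-laminations in a punctured surface $\fS$ index a basis of the ring of regular functions on the moduli space of framed $\PGL$-local systems, and that the highest exponents of a basis element are the tropical coordinates of its lamination. We give a short proof of this theorem. The basis is the degree zero part of a basis for $\SL$, for a grading by $H_1(\fS;\Z/3)$. The highest term is found by contracting determinant tensors. The proof uses no trace map on stated skein algebras and no computation of mutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on the duality conjecture}

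Fix a \emph{punctured surface} $\fS$, obtained by removing a set $\cP$ of $n\ge1$ points from a closed connected oriented surface of genus $g$, with $2g+n>2$. Fock and Goncharov \cite{FG06} attach to it the moduli spaces $\sA_{\SL,\fS}$ and $\sX_{\PGL,\fS}$ of decorated and of framed local systems. Every ideal triangulation $\Delta$ gives cluster coordinates on both spaces, indexed by a set $\cV_\Delta$ of nodes. Their duality conjecture predicts a canonical basis of functions on $\sX_{\PGL,\fS}$, indexed by the set $\sA_{\SL,\fS}(\Z^T)$ of tropical integer points of the other space. They proved the analogous statement for ${\rm SL}_2$ and ${\rm PGL}_2$ using weighted multicurves.

For $n\ge 2$ the theta functions of \cite{GHKK} provide such a basis, by \cite{GS18}. Kim \cite{Kim} constructed an explicit basis, for all $n\ge1$, out of Kuperberg's webs \cite{Kuperberg}. The present paper gives a short proof of his theorem.

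\subsection{The $\SL$-$\PGL$ duality map: the main theorem}

An \emph{$\SL$-lamination} $\ell$ is a non-elliptic web together with an integer multiple of each oriented peripheral loop (Def.\ref{def:lamination}). It has \emph{tropical coordinates} $\ra_v(\ell)\in\frac13\Z$, $v\in\cV_\Delta$ (Def.\ref{def:coordinates}). It is \emph{$\Delta$-congruent} if all of them are integers.

\begin{theorem}[the duality map; the first main theorem of \cite{Kim}]\label{thm:main}
The set of $\Delta$-congruent $\SL$-laminations is the same for all ideal triangulations $\Delta$ of $\fS$. Call it $\sA_{\SL,\fS}(\Z^T)$. There is a map
$$
\bI:\sA_{\SL,\fS}(\Z^T)\longrightarrow\sO(\sX_{\PGL,\fS})
$$
with the following properties.
\begin{enumerate}
\item[\rm(1)] $\bI$ is injective, and its image is a basis of $\sO(\sX_{\PGL,\fS})$.
\item[\rm(2)] For every $\Delta$, the function $\bI(\ell)$ is a Laurent polynomial with integer coefficients in the cluster coordinates $X_v$, $v\in\cV_\Delta$. The monomial $\prod_vX_v^{\ra_v(\ell)}$ has coefficient $1$, and every monomial $\prod_vX_v^{b_v}$ that occurs has $b_v\le\ra_v(\ell)$ for all $v$.
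\item[\rm(3)] If $\ell$ has only peripheral loops, then $\bI(\ell)=\prod_vX_v^{\ra_v(\ell)}$ for every $\Delta$.
\item[\rm(4)] Each product $\bI(\ell)\,\bI(\ell')$ is a finite sum $\sum_{\ell''}c(\ell,\ell';\ell'')\,\bI(\ell'')$ with $c(\ell,\ell';\ell'')\in\Z$.
\end{enumerate}
\end{theorem}

As in \cite{Kim}, two results of other authors translate the theorem into cluster language. The domain is the set of tropical integer points, by the work of Douglas and Sun \cite{DS1,DS2} (see Prop.\ref{prop:model}). The codomain equals the ring $\sO_{\rm cl}(\sX_{\PGL,\fS})$ of functions that are Laurent polynomials in every cluster chart, by Shen \cite[Thm.1.1]{Shen}. Neither result is used in our proof of Thm.\ref{thm:main}.

\subsection{The proof, and earlier work}

Kim starts from a basis $\{\bI_{\SL}(\ell)\}$ of $\sO(\sX_{\SL,\fS})$ indexed by all laminations, and so do we. His argument, the only proof of Thm.\ref{thm:main} that we know of, then has two long parts.

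The first part shows that a congruent lamination gives a regular function for $\PGL$. Kim restricts $\bI_{\SL}(\ell)$ to positive real points, computes the effect of each single mutation, and concludes with \cite{GHK} and \cite{Shen}; see \cite[\S4.5, \S5.7]{Kim}. We replace this by the following observation.

\begin{proposition}[the homology grading; Prop.\ref{prop:grading}]
The ring $\sO(\sX_{\SL,\fS})$ is graded by $H_1(\fS;\Z/3)$, with degree zero part $\sO(\sX_{\PGL,\fS})$. The function $\bI_{\SL}(\ell)$ is homogeneous, and its degree is the homology class of $\ell$.
\end{proposition}

This gives regularity, spanning and linear independence at once. It also explains why congruence does not depend on $\Delta$: a lamination is congruent exactly when its homology class vanishes.

The second part finds the highest term. For this Kim constructs a trace map on stated skein algebras, using \cite{Higgins}, checks its invariance under isotopy, and evaluates it by nested inductions \cite[\S5.1--\S5.6]{Kim}. We evaluate the web directly as a tensor contraction, for which isotopy invariance is automatic. The computation reduces to one vanishing matrix entry in each biangle and two $3\times3$ determinants in each triangle (\S\ref{sec:highest}). The quantum trace map, which is the second main theorem of \cite{Kim}, is neither used nor reproved here. See \cite{LY} for another construction of it, for all ${\rm SL}_m$.

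The proof quotes three results, which are also inputs of \cite{Kim}. They are the monodromy matrices of Fock and Goncharov (Prop.\ref{prop:FG}), the web basis for the character variety (Prop.\ref{prop:SW}), and the existence of the canonical position through which the tropical coordinates are defined (Prop.\ref{prop:canonical}). No lemma of \cite{Kim} is used.

Several ideas below are not ours. The plan of adjoining peripheral eigenvalues and then passing to the adjoint group follows \cite[\S12]{FG06}. Prop.\ref{prop:eigenvalues} is stated in \cite[\S12.5]{FG06} and quoted in \cite{Kim}. We include a proof, because the square of stacks behind it is Cartesian only where the peripheral monodromies are regular; a similar codimension argument appears in \cite[\S4.2]{Shen}. The relation between congruence and a mod $3$ condition on skeins is noted in \cite{KW}. The use of the constant state $1$, and the device of pushing a pyramid to one side of its triangle, are from \cite[\S5.5]{Kim}. Lem.\ref{lem:pyramid} is the simplest case of the thickening of webs in \cite{FP16}.

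\section{Moduli spaces of $A_2$ local systems}

\subsection{Framed local systems}

All schemes are over $\Q$, and dimensions are computed over $\overline{\Q}$. For $p\in\cP$, let $c_p$ be a small counterclockwise loop around $p$, and let $\bar c_p$ be its reverse. These are the \emph{peripheral loops}. Join them to a base point so that
$$
\pi:=\pi_1(\fS)=\big\langle a_1,b_1,\dots,a_g,b_g,(c_p)_{p\in\cP}\ \big|\ \textstyle\prod_i[a_i,b_i]\prod_pc_p=1\big\rangle .
$$
This group is free of rank $r=2g+n-1$. Let $\mathcal B$ be the variety of flags $F^1\subset F^2$ in the space of column vectors of length $3$. For $G=\SL$ or $\PGL$, define the schemes
$$
Y_G={\rm Hom}(\pi,G)\cong G^r,\qquad
\til Y_G=\{(\rho,(F_p)_p)\in Y_G\times\mathcal B^n\ :\ \rho(c_p)F_p=F_p\text{ for all }p\}.
$$
The moduli stacks of local systems and of framed local systems are $\sL_{G,\fS}=[Y_G/G]$ and $\sX_{G,\fS}=[\til Y_G/G]$. Thus
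$$
\sO(\sL_{G,\fS})=\sO(Y_G)^G,\qquad \sO(\sX_{G,\fS})=\sO(\til Y_G)^G .
$$
For $G=\SL$, let $\lambda_{p,1},\lambda_{p,2},\lambda_{p,3}\in\sO(\sX_{\SL,\fS})$ be the eigenvalues of $\rho(c_p)$ on the line $F_p^1$, on $F^2_p/F_p^1$, and on the quotient by $F_p^2$. Their product is $1$.

\subsection{Cluster charts and monodromy matrices}\label{subsec:charts}

Our ideal triangulations $\Delta$ have no self-folded triangles; this includes all those allowed in \cite{Kim}. The set $\cV_\Delta$ has two nodes on each arc and one node in each triangle. The \emph{split triangulation} $\wh\Delta$ is obtained by widening each arc to a \emph{biangle}, which keeps the two nodes. We label the sides $e_1,e_2,e_3$ of a triangle clockwise, so that a path from $e_\alpha$ to $e_{\alpha+1}$ turns left.

We recall a framed $\SL$-local system $\mathcal L_\Delta$ with coefficients in $\Q[X_v^{\pm1/3}:v\in\cV_\Delta]$. It has two flat bases along each arc of $\wh\Delta$, one for each direction of crossing the arc. A path $\gamma$ from one of these bases to another has a matrix $\bM_\gamma$, with $\bM_{\gamma\gamma'}=\bM_\gamma\bM_{\gamma'}$. A path across a biangle, with the variable $x$ on its left and $y$ on its right, has the matrix
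$$
\bE(x,y)=x^{1/3}y^{2/3}\,{\rm diag}(1,\ y^{-1},\ x^{-1}y^{-1}).
$$
A left turn and a right turn in a triangle with variable $X$, and a U-turn at an arc, have the matrices
$$
\bL=X^{-1/3}\begin{pmatrix}X&X+1&1\\0&1&1\\0&0&1\end{pmatrix},\quad
\bR=X^{-2/3}\begin{pmatrix}X&0&0\\X&X&0\\X&X+1&1\end{pmatrix},\quad
\bU=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
$$
All have determinant $1$. The relations $\bU^2=1$, $\bL\bU\bL=\bR$, $\bL\bU\bR=\bU$ and $\bE(x,y)\bU\bE(y,x)=\bU$ make $\bM_\gamma$ depend only on the homotopy class of $\gamma$. The loop $c_p$ makes only left turns, so $\bM_{c_p}$ is upper triangular, and the framing at $p$ is the standard flag. These normalizations agree with those of \cite{Kim}.

Up to a scalar, each of the matrices has entries in $\Z[X_v^{\pm1}]$. So the framed $\PGL$-local system induced by $\mathcal L_\Delta$ is defined over the torus ${\rm Spec}\,\Q[X_v^{\pm1}]$.

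\begin{proposition}[{\cite[\S9]{FG06}}]\label{prop:FG}
The resulting morphism ${\rm Spec}\,\Q[X_v^{\pm1}]\to\sX_{\PGL,\fS}$ is the cluster chart of $\Delta$.
\end{proposition}

For $f\in\sO(\sX_{\SL,\fS})$, write $f|_\Delta\in\Q[X_v^{\pm1/3}]$ for the value of $f$ at $\mathcal L_\Delta$. If $f$ is pulled back from $\sX_{\PGL,\fS}$, then $f|_\Delta$ is its expression in the cluster chart, and lies in $\Q[X_v^{\pm1}]$.

\section{$\SL$-webs and $\SL$-laminations}

\subsection{Webs and their functions}

A \emph{web} is a finite union of oriented loops and oriented $3$-valent graphs, drawn in $\fS$ with transverse crossings, in which every vertex is a source or a sink. It is \emph{non-elliptic} if it has no crossings and no complementary region is a disc with $0$, $2$ or $4$ sides. Non-elliptic webs are considered up to isotopy and up to exchanging two loops that bound an annulus.

A web $W$ defines a function $f_W\in\sO(\sL_{\SL,\fS})$ as follows. Given a local system, choose a unimodular basis at each vertex, so that each edge has a matrix. Put an index in $\{1,2,3\}$ on each half-edge. An edge contributes the entry of its matrix whose row is the index at its source and whose column is the index at its sink. A vertex contributes the determinant tensor $\epsilon_{ijk}$, with its indices read clockwise. Multiply these contributions, sum over all indices, and multiply by the traces of the monodromies along the loops. The result does not depend on the bases, since $\epsilon$ is $\SL$-invariant. It is unchanged when $W$ is deformed, and $f_{W\cup W'}=f_Wf_{W'}$.

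Consider an edge whose source has two further ends $i,j$ and whose sink has two further ends $l,k$, with $i,j,l,k$ in clockwise order. Then
\begin{equation}\label{eq:H}
\textstyle\sum_m\epsilon_{ijm}\,\epsilon_{lkm}=\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}.
\end{equation}
That is, this H-shaped piece equals the crossing minus its oriented smoothing. Also, a contractible loop equals $3$, a $2$-gon equals $-2$ times a strand, and a $4$-gon equals the sum of its two smoothings; the last two follow from eq.\eqref{eq:H}. These are Kuperberg's skein relations, with the signs used in \cite{Kim}. Removing first the crossings and then the small faces, one writes any $f_W$ as an integer combination of the functions of non-elliptic webs.

\begin{proposition}[the web basis; \cite{S01}, \cite{SW}; see also {\cite[Thm.2]{FS}}]\label{prop:SW}
The functions $f_W$, for $W$ non-elliptic, form a basis of $\sO(\sL_{\SL,\fS})$.
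\end{proposition}

\subsection{Laminations}

In \cite{Kim}, a lamination is a non-elliptic web with integer weights on its components. The weight is $1$ on a component with vertices and is non-negative on a non-peripheral loop. Homotopic loops are merged by adding their weights, and loops of weight $0$ are discarded. Replacing each non-peripheral loop of weight $k$ by $k$ parallel copies gives the following equivalent definition.

\begin{definition}[$\SL$-laminations]\label{def:lamination}
An $\SL$-lamination is a formal sum
\begin{equation}\label{eq:lamination}
\textstyle \ell=W+\sum_{p\in\cP}(k_p\,c_p+\bar k_p\,\bar c_p),\qquad k_p,\bar k_p\in\Z,
\end{equation}
where $W$ is a non-elliptic web, possibly empty, without peripheral loops.
\end{definition}

Non-elliptic webs are the laminations with all $k_p,\bar k_p\ge0$. The sum of the oriented edges and loops of a web is a cycle modulo $3$, since each vertex is a source or a sink. So every lamination has a class
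$$
[\ell]\in H_1(\fS;\Z/3).
$$

\subsection{Tropical coordinates}

A \emph{corner arc} in a triangle joins two different sides, and so is a left or a right turn. The \emph{pyramid} of size $d\ge1$ is the graph dual to the subdivision of the triangle into $d^2$ small triangles. It has $d$ legs on each side, and the legs are either all outgoing or all incoming. A \emph{crossbar web} in a biangle consists of parallel strands from one side to the other, together with a sequence of crossbars, each joining two adjacent strands. These two strands have opposite directions, and they exchange directions at the crossbar.

\begin{proposition}[canonical position; \cite{FS}, \cite{DS1}]\label{prop:canonical}
Every non-elliptic web can be isotoped so that it meets each biangle of $\wh\Delta$ in a crossbar web, and each triangle of $\wh\Delta$ in a disjoint union of corner arcs and at most one pyramid.
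\end{proposition}

\begin{definition}[tropical coordinates; \cite{DS1}, \cite{Kim}]\label{def:coordinates}
Let $W$ be in canonical position. The numbers $\ra_v(W)$, $v\in\cV_\Delta$, are the sums of the following contributions.
\begin{enumerate}
\item[\rm(1)] Choose one side of each biangle. A strand crossing that side contributes $\frac13$ to the node of the biangle on its left, and $\frac23$ to the node on its right.
\item[\rm(2)] To the node of a triangle, a left turn contributes $\frac23$, a right turn contributes $\frac13$, and a pyramid of size $d$ contributes $d$.
\end{enumerate}
For $\ell$ as in eq.\eqref{eq:lamination}, put $\ra_v(\ell)=\ra_v(W)+\sum_p(k_p\,\ra_v(c_p)+\bar k_p\,\ra_v(\bar c_p))$.
\end{definition}

We write $\ra(\ell)=(\ra_v(\ell))_v$, and $X^b=\prod_vX_v^{b_v}$. The coordinates are known not to depend on the choices made; this also follows from Prop.\ref{prop:highest}.

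\subsection{Tropical integer points}

This subsection justifies the notation $\sA_{\SL,\fS}(\Z^T)$ and is not needed later. Subdivide each triangle of $\Delta$ into nine small ones, whose vertices are the seven nodes and the three corners. Extend a vector $b\in(\frac13\Z)^{\cV_\Delta}$ by $0$ at the corners. Two adjacent small triangles in a triangle form a rhombus, whose \emph{rhombus number} is the sum of $b$ at the obtuse vertices minus the sum at the acute ones. Call $b$ a \emph{hive} if all rhombus numbers are non-negative integers.

Douglas and Sun proved that $W\mapsto\ra(W)$ is a bijection from non-elliptic webs to hives \cite{DS1}. They also proved that under a flip of $\Delta$ the vector $\ra(W)$ changes by the four corresponding tropical $\sA$-mutations \cite{DS2}; see \cite{SSW} for a second proof. As in \cite[\S3.4]{Kim}, one extends these facts to laminations by adding peripheral loops.

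\begin{proposition}[the geometric model]\label{prop:model}
The map $\ell\mapsto\ra(\ell)$ is a bijection from the $\Delta$-congruent laminations to $\Z^{\cV_\Delta}$. Under a flip it changes by the tropical $\sA$-mutations.
\end{proposition}

\begin{proof}
Let $\ell_0=\sum_p(c_p+\bar c_p)$. The vector $\ra(\ell_0)$ is $2$ at the nodes on arcs and $3$ at the nodes in triangles, so all its rhombus numbers are $1$. For large $N$, adding $N\ell_0$ turns a given lamination into a non-elliptic web, and adding $N\ra(\ell_0)$ turns a given integer vector into a hive. This gives injectivity and surjectivity.

Each of the four mutations has the form $b_k'=\max(b_i+b_j,\,b_l+b_m)-b_k$. For $b=\ra(\ell_0)$ both arguments of the maximum equal $2+3$, at each of the four steps. So the flip formula is compatible with adding multiples of $\ell_0$, and it extends from webs to laminations.
\end{proof}

\section{Regular functions on moduli spaces}

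\subsection{A basis for $\SL$}

In this subsection $G=\SL$, and we drop the subscript from $Y_G$ and $\til Y_G$. Write $G=G_0\sqcup G_1\sqcup G_3$. Here $G_0$ is the open set of \emph{regular} elements, those with a cyclic vector; $G_1$ consists of the sums of a scalar matrix and a matrix of rank one; and $G_3$ consists of the scalar matrices. Jordan forms give the following dimensions.
$$
\begin{array}{l|ccc}
 & G_0&G_1&G_3\\ \hline
\text{the stratum}&8&5&0\\
\text{the centralizer of an element}&2&4&8\\
\text{the flags fixed by an element}&0&1&3
\end{array}
$$
For ${\bf k}=(k_p)\in\{0,1,3\}^{\cP}$, let $Y_{\bf k}\subset Y$ be the locus where $\rho(c_p)\in G_{k_p}$ for all $p$. Put $|{\bf k}|=\sum_pk_p$.

\begin{lemma}[non-regular monodromy]\label{lem:codim}
If ${\bf k}\ne0$, then $Y_{\bf k}$ has codimension at least $|{\bf k}|+1$ in $Y$.
\end{lemma}

\begin{proof}
Suppose $n\ge2$, and choose $q\in\cP$ with $k_q$ minimal. The $c_p$ with $p\ne q$ are part of a free basis of $\pi$, and $k_p\neq0$ for at least one of them. Since $G_k$ has codimension at least $2k+1$ for $k\ne0$, the codimension of $Y_{\bf k}$ is at least $1+2\sum_{p\ne q}k_p\ge1+|{\bf k}|$.

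Suppose $n=1$, so that $g\ge1$. Fix the images of $a_i,b_i$ for $i\ge2$. The remaining condition on $(A,B)=(\rho(a_1),\rho(b_1))$ is that $[A,B]$ lie in a fixed translate of $G_k$. Consider the fibre $\{ABA^{-1}=CB\}$ of the commutator map over $C$. For given $B$, the solutions $A$ form a coset of the centralizer of $B$, if there are any. So the fibre has dimension at most $\max(8+2,\,5+4,\,0+8)=10$. If $C\ne1$, then $B$ satisfies the equation $\tr(CB)=\tr B$, which is nontrivial because $G$ spans the space of matrices. Then $8+2$ improves to $7+2$, and the fibre has dimension at most $9$. Hence our locus in the $16$-dimensional space $G^2$ has dimension at most $5+9=14$ for $k=1$, and at most $10$ for $k=3$.
\end{proof}

Let $\Lambda$ be the Laurent polynomial ring over $\Q$ in the symbols $\lambda_{p,1},\lambda_{p,3}$, $p\in\cP$, and put $\lambda_{p,2}=(\lambda_{p,1}\lambda_{p,3})^{-1}$. Let $\Lambda_0\subset\Lambda$ be the polynomial ring generated by
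$$
\textstyle s_p=\sum_i\lambda_{p,i},\qquad \bar s_p=\sum_i\lambda_{p,i}^{-1}\qquad(p\in\cP).
$$
The ring $\Lambda$ is obtained from $\Lambda_0$ by adjoining an ordered factorization of each cubic $x^3-s_px^2+\bar s_px-1$ into monic linear factors. So it is a free $\Lambda_0$-module of rank $6^n$. The ring $\sO(Y)$ is a $\Lambda_0$-algebra via $s_p\mapsto f_{c_p}$ and $\bar s_p\mapsto f_{\bar c_p}$.

\begin{proposition}[{adjoining eigenvalues; cf.\ \cite[\S12.5]{FG06}}]\label{prop:eigenvalues}
The natural map $\sO(\sL_{\SL,\fS})\otimes_{\Lambda_0}\Lambda\to\sO(\sX_{\SL,\fS})$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $Y_0\subset Y$ be the open set where all $\rho(c_p)$ are regular, and let $\til Y_0\subset\til Y$ be its preimage. Consider the maps
\begin{equation}\label{eq:two}
\sO(Y)\otimes_{\Lambda_0}\Lambda\longrightarrow\sO(\til Y)\longrightarrow\sO(\til Y_0).
\end{equation}

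\emph{The composite is bijective.} Over a local ring $A$, a regular matrix with characteristic polynomial $\chi$ makes $A^3$ into the $A[x]$-module $A[x]/(\chi)$. Its invariant flags correspond to chains of monic divisors of $\chi$, that is, to ordered factorizations of $\chi$. Hence $\til Y_0=Y_0\times_{{\rm Spec}\,\Lambda_0}{\rm Spec}\,\Lambda$, and $\sO(\til Y_0)=\sO(Y_0)\otimes_{\Lambda_0}\Lambda$. The variety $Y$ is smooth, and $Y\setminus Y_0$ has codimension at least $2$ by Lem.\ref{lem:codim}. So $\sO(Y_0)=\sO(Y)$.

\emph{The second map is injective.} The scheme $\til Y$ is locally cut out by $3n$ equations in the smooth variety $Y\times\mathcal B^n$, so all its components have dimension at least $\dim Y$. The fibres of $\til Y$ over $Y_{\bf k}$ have dimension $|{\bf k}|$. Therefore $\dim\til Y_0=\dim Y$, while $\dim(\til Y\setminus\til Y_0)<\dim Y$ by Lem.\ref{lem:codim}. Thus $\til Y_0$ is dense, and $\til Y$ is a local complete intersection. It then has no embedded components, so a function that vanishes on $\til Y_0$ is zero.

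It follows that the first map in eq.\eqref{eq:two} is bijective. Taking $G$-invariants commutes with tensoring by the free module $\Lambda$, which finishes the proof.
\end{proof}

\begin{definition}[\cite{Kim}]
For a lamination $\ell$ as in eq.\eqref{eq:lamination}, put
$$
\bI_{\SL}(\ell)=f_W\prod_{p\in\cP}\lambda_{p,1}^{k_p}\,\lambda_{p,3}^{-\bar k_p}\ \in\ \sO(\sX_{\SL,\fS}).
$$
\end{definition}

\begin{proposition}[the basis for $\SL$]\label{prop:SLbasis}
The family $(\bI_{\SL}(\ell))_\ell$, indexed by all laminations, is a basis of $\sO(\sX_{\SL,\fS})$ with integer structure constants.
\end{proposition}

\begin{proof}
Adding peripheral loops to a web multiplies its function by a monomial in the $s_p,\bar s_p$. So Prop.\ref{prop:SW} says that $\sO(\sL_{\SL,\fS})$ is a free $\Lambda_0$-module on the $f_W$, where $W$ is non-elliptic without peripheral loops. By Prop.\ref{prop:eigenvalues}, $\sO(\sX_{\SL,\fS})$ is a free $\Lambda$-module on the same functions. The monomials $\prod_p\lambda_{p,1}^{k_p}\lambda_{p,3}^{-\bar k_p}$ form a basis of $\Lambda$, and the first claim follows.

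For the second, the skein relations write $f_Wf_{W'}$ as an integer combination of functions of non-elliptic webs. Each peripheral loop in these webs gives a factor $s_p$ or $\bar s_p$, which is a sum of three of the monomials above.
\end{proof}

\subsection{From $\SL$ to $\PGL$}

The group $\Gamma={\rm Hom}(\pi,\mu_3)\cong\mu_3^r$ acts on $\til Y_{\SL}$ by multiplying $\rho$ by a central character and keeping the flags. This action commutes with that of $\SL$. As $\Gamma$ is diagonalizable with character group $H_1(\fS;\Z/3)$, the action gives a grading of $\sO(\sX_{\SL,\fS})$ by $H_1(\fS;\Z/3)$.

\begin{proposition}[the homology grading]\label{prop:grading}
Pullback identifies $\sO(\sX_{\PGL,\fS})$ with the degree zero part of $\sO(\sX_{\SL,\fS})$. Each $\bI_{\SL}(\ell)$ is homogeneous of degree $[\ell]$.
\end{proposition}

\begin{proof}
The map $Y_{\SL}\to Y_{\PGL}$ is the $\Gamma$-torsor $\SL^r\to\PGL^r$. Scalars act trivially on flags, so $\til Y_{\SL}\to\til Y_{\PGL}$ is a base change of this torsor. Hence $\sO(\til Y_{\PGL})=\sO(\til Y_{\SL})^\Gamma$. The group $\SL$ acts through $\PGL$, and taking invariants gives the first claim.

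Join each vertex of a web $W$ to the base point by a path. Each edge or loop of $W$ then gives an element $\gamma\in\pi$, and $f_W$ is linear in each of the matrices $\rho(\gamma)$. So $f_W$ has degree $\sum[\gamma]$. Each auxiliary path occurs in this sum three times in the same direction, so the sum is $[W]$. Finally, $\lambda_{p,1}$ has degree $[c_p]$, and $\lambda_{p,3}^{-1}$ has degree $-[c_p]=[\bar c_p]$.
\end{proof}

\subsection{Proof of the main theorem}

We need one more statement, whose proof occupies \S\ref{sec:highest}.

\begin{proposition}[the highest term]\label{prop:highest}
For every lamination $\ell$ and every $\Delta$, the expression $\bI_{\SL}(\ell)|_\Delta$ equals $X^{\ra(\ell)}$ plus an integer combination of monomials $X^b$ with $b\ne\ra(\ell)$ and $b_v\le\ra_v(\ell)$ for all $v$. If $\ell$ has only peripheral loops, it equals $X^{\ra(\ell)}$.
\end{proposition}

\begin{proof}[Proof of Thm.\ref{thm:main}]
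We first show that
\begin{equation}\label{eq:congruent}
\ell\text{ is $\Delta$-congruent}\iff[\ell]=0 .
\end{equation}
Let $v$ be a node on an arc $e$ of $\Delta$. A strand crossing $e$ contributes $1$ or $2\equiv-1$ to $3\ra_v$, according to its direction. So, up to sign, $3\ra_v(\ell)$ is the algebraic intersection number of $\ell$ with $e$ modulo $3$. These numbers determine $[\ell]$, because $\fS$ deformation retracts to the graph dual to $\Delta$. Hence $[\ell]=0$ if $\ell$ is $\Delta$-congruent.

Conversely, suppose $[\ell]=0$. By Prop.\ref{prop:grading}, $\bI_{\SL}(\ell)$ is pulled back from $\sX_{\PGL,\fS}$, so $\bI_{\SL}(\ell)|_\Delta\in\Q[X_v^{\pm1}]$. The monomial $X^{\ra(\ell)}$ occurs in it by Prop.\ref{prop:highest}, so $\ra(\ell)$ is integral. This proves eq.\eqref{eq:congruent}, and congruence is independent of $\Delta$.

For $[\ell]=0$, let $\bI(\ell)\in\sO(\sX_{\PGL,\fS})$ be the function whose pullback is $\bI_{\SL}(\ell)$. The basis of Prop.\ref{prop:SLbasis} is homogeneous. So its members of degree zero form a basis of the degree zero subring, again with integer structure constants. This proves (1) and (4). Items (2) and (3) are Prop.\ref{prop:highest}, read through Prop.\ref{prop:FG}.
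\end{proof}

\begin{remark}
The map $\bI$ is the one constructed in \cite{Kim}. There $\bI(\ell)$ is characterized by its values at positive real points, which are defined to be those of $\bI_{\SL}(\ell)|_\Delta$.
\end{remark}

\section{The state-sum formula and the highest term}\label{sec:highest}

\subsection{The state sum}

Let $W$ be a web in canonical position. A \emph{state} is a map $s:W\cap\wh\Delta\to\{1,2,3\}$, and ${\bf 1}$ denotes the constant state $1$. At each point of $W\cap\wh\Delta$, use the basis of $\mathcal L_\Delta$ that belongs to the direction of $W$. Writing out the matrix products in the definition of $f_W$ gives
\begin{equation}\label{eq:state}
f_W|_\Delta=\sum_s\ \prod_BT_B(s)\ \prod_tT_t(s).
\end{equation}
Here $B$ and $t$ run over the biangles and triangles of $\wh\Delta$. The factors $T_B(s)$ and $T_t(s)$ are the contractions of $W\cap B$ and $W\cap t$, with the boundary indices given by $s$. We may compute each factor with any choice of bases at the vertices.

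\subsection{The biangle factors}

Let $B$ have sides $e,e'$, and let $v,w$ be its nodes, with variables $X_v,X_w$. Put $m_B=X_v^{\ra_v(W)}X_w^{\ra_w(W)}$.

\begin{lemma}\label{lem:biangle}
We have $T_B({\bf 1})=m_B$. If $s$ is not identically $1$ on $W\cap(e\cup e')$, then $T_B(s)$ is an integer multiple of $m_BX_v^{-i}X_w^{-j}$ for some $i,j\ge0$, not both zero.
\end{lemma}

\begin{proof}
Slide all the crossbars close to $e'$, and use the bases of $e'$ around them. The strand through $z\in W\cap e$ then carries a diagonal matrix $\bE_z$, equal to $\bE(X_v,X_w)$ or $\bE(X_w,X_v)$ according to its direction. By eq.\eqref{eq:H}, a crossbar is a crossing minus a pair of U-turns. If its indices are $i,k$ on the side of $e$ and $j,l$ on the side of $e'$, with $i,j$ on the same strand, it therefore contributes
\begin{equation}\label{eq:crossbar}
\delta_{il}\delta_{kj}-\bU_{ik}\bU_{jl}.
\end{equation}
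Thus $T_B(s)=N(s)\prod_{z\in W\cap e}(\bE_z)_{s(z)s(z)}$ with $N(s)\in\Z$.

By Def.\ref{def:coordinates}, $\prod_z(\bE_z)_{11}=m_B$. The other two diagonal entries of $\bE(x,y)$ are its first entry times $y^{-1}$ and times $x^{-1}y^{-1}$. This settles the case where $s$ is not identically $1$ on $e$.

Now let $s$ be identically $1$ on $e$. Since $\bU_{11}=0$, for $i=k=1$ the expression \eqref{eq:crossbar} is $1$ when $j=l=1$ and is $0$ otherwise. Passing the crossbars one at a time, we find that $N(s)=1$ if $s$ is identically $1$ on $e'$, and $N(s)=0$ otherwise.
\end{proof}

\subsection{The triangle factors}

Contracting the tensors $\epsilon$ at the vertices of a pyramid of size $d$ gives an $\SL$-invariant multilinear form $h_d$ with integer coefficients. It has one vector argument for each of the $3d$ legs, and it is the same for both orientations of the pyramid.

\begin{lemma}[a pyramid is a power of the determinant]\label{lem:pyramid}
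If all legs on the side $e_\alpha$ carry the same vector $u_\alpha$, for $\alpha=1,2,3$, then the value of $h_d$ is $\det(u_1,u_2,u_3)^d$.
\end{lemma}

\begin{proof}
The value is $\SL$-invariant and homogeneous of degree $d$ in each $u_\alpha$. So it is $\kappa\det(u_1,u_2,u_3)^d$, where $\kappa$ is its value at the standard basis. This $\kappa$ is a signed count of colourings of the sides of the $d^2$ small triangles by $1,2,3$. Each small triangle must have three different colours, and the segments on $e_\alpha$ must have colour $\alpha$.

Draw $e_1$ on the left, $e_2$ on the right and $e_3$ at the bottom. We claim that every segment parallel to $e_\alpha$ has colour $\alpha$, and argue row by row from the top. In a given row, the top sides of the downward triangles have colour $3$ by induction. The first upward triangle has left side $1$. Its right side either lies on $e_2$ or belongs to a downward triangle, so it has colour $2$. Hence its bottom side has colour $3$, and the next downward triangle has right side $1$. Repeating this along the row proves the claim.

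So there is exactly one colouring. In it the colours $1,2,3$ appear clockwise around every small triangle, since a downward triangle is a rotated upward one. Thus $\kappa=1$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $t$ be a triangle with node $v$, and put $X=X_v$. For every state $s$, the factor $T_t(s)$ lies in $\Z[X^{\pm1/3}]$ and has degree at most $\ra_v(W)$. The highest term of $T_t({\bf 1})$ is $X^{\ra_v(W)}$.
\end{lemma}

\begin{proof}
The factor $T_t(s)$ is a product over the components of $W\cap t$, so we treat them one at a time. The entries of $\bL$ and $\bR$ have degree at most $\frac23$ and $\frac13$ respectively, and $\bL_{11}=X^{2/3}$, $\bR_{11}=X^{1/3}$. This settles the corner arcs.

For an outgoing pyramid of size $d$, use at every vertex the basis of $e_3$ that points into $t$. The inner edges then have the identity matrix, and the legs on $e_1,e_2,e_3$ have the matrices $\bL,\bR,\bU$. So the factor is $h_d$ evaluated at $d$ columns of each of these three matrices. For an incoming pyramid, use the basis of $e_3$ that points out of $t$. The legs on $e_1,e_2,e_3$ have the matrices $\bR,\bL,\bU$, and the factor is $h_d$ evaluated at $d$ rows of each. In both cases the coefficients are integers, and the degree is at most $\frac23d+\frac13d=d$.

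For the state ${\bf 1}$, these are the first columns or the first rows. By Lem.\ref{lem:pyramid}, the factor is the $d$-th power of
$$
\det\begin{pmatrix}X^{2/3}&X^{1/3}&0\\0&X^{1/3}&0\\0&X^{1/3}&1\end{pmatrix}=X
\qquad\text{or}\qquad
\det\begin{pmatrix}X^{1/3}&0&0\\X^{2/3}&X^{2/3}+X^{-1/3}&X^{-1/3}\\0&0&1\end{pmatrix}=X+1 .
$$
Its highest term is $X^d$ in both cases.
\end{proof}

\subsection{The highest term}

\begin{proof}[Proof of Prop.\ref{prop:highest}]
Let $\ell$ be as in eq.\eqref{eq:lamination}, with $W$ in canonical position. Different biangles and triangles involve different variables. By Lem.\ref{lem:biangle} and Lem.\ref{lem:triangle}, every summand of eq.\eqref{eq:state} has integer coefficients and has degree at most $\ra_v(W)$ in each $X_v$. The summand of ${\bf 1}$ contains $X^{\ra(W)}$ with coefficient $1$. Any other state differs from ${\bf 1}$ on a side of some biangle, so its summand does not contain $X^{\ra(W)}$, by Lem.\ref{lem:biangle}. This proves the statement for $f_W$.

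It remains to treat the eigenvalues. The matrix $\bM_{c_p}$ is a product of upper triangular matrices $\bE$ and $\bL$. So $\lambda_{p,1}|_\Delta$ is the product of their $(1,1)$ entries, which is $X^{\ra(c_p)}$ by Def.\ref{def:coordinates}. Likewise, $\bM_{\bar c_p}$ is a product of lower triangular matrices $\bE$ and $\bR$, and its $(1,1)$ entry is $X^{\ra(\bar c_p)}$. Since $\bM_{\bar c_p}=\bU\bM_{c_p}^{-1}\bU$, this entry is $\lambda_{p,3}^{-1}|_\Delta$. Therefore
$$
\bI_{\SL}(\ell)|_\Delta=f_W|_\Delta\cdot X^{\ra(\ell)-\ra(W)},
$$
and both statements follow.
\end{proof}

\section{Remaining questions}

The factor \eqref{eq:crossbar} and the form $h_d$ have coefficients of both signs, and we have controlled the signs only in the highest term. So the argument does not address the positivity conjectures of \cite[\S6]{Kim}, or the comparison of $\bI$ with theta functions. It is also purely classical. We do not know whether the quantum duality map of \cite[\S5.8]{Kim} can be obtained by an equally short argument.

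\begin{thebibliography}{GHKK18}

\bibitem[DS20a]{DS1} D.C. Douglas and Z. Sun, \emph{Tropical Fock-Goncharov coordinates for ${\rm SL}_3$-webs on surfaces I: construction}, arXiv:2011.01768.

\bibitem[DS20b]{DS2} D.C. Douglas and Z. Sun, \emph{Tropical Fock-Goncharov coordinates for ${\rm SL}_3$-webs on surfaces II: naturality}, arXiv:2012.14202.

\bibitem[FG06]{FG06} V.V. Fock and A.B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 103} (2006), 1--211.

\bibitem[FP16]{FP16} S. Fomin and P. Pylyavskyy, \emph{Tensor diagrams and cluster algebras}, Adv. Math. {\bf 300} (2016), 717--787.

\bibitem[FS22]{FS} C. Frohman and A.S. Sikora, \emph{${\rm SU}(3)$-skein algebras and webs on surfaces}, Math. Z. {\bf 300} (2022), 33--56.

\bibitem[GS18]{GS18} A.B. Goncharov and L. Shen, \emph{Donaldson-Thomas transformations of moduli spaces of ${\rm G}$-local systems}, Adv. Math. {\bf 327} (2018), 225--348.

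\bibitem[GHK15]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. {\bf 2} (2015), 137--175.

\bibitem[GHKK18]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018), 497--608.

\bibitem[H20]{Higgins} V. Higgins, \emph{Triangular decomposition of ${\rm SL}_3$ skein algebras}, arXiv:2008.09419.

\bibitem[K20]{Kim} H.K. Kim, \emph{${\rm SL}_3$-laminations as bases for ${\rm PGL}_3$ cluster varieties for surfaces}, arXiv:2011.14765.

\bibitem[KW24]{KW} H.K. Kim and Z. Wang, \emph{The Unicity Theorem and the center of the ${\rm SL}_3$-skein algebra}, arXiv:2407.16812.

\bibitem[Ku96]{Kuperberg} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. {\bf 180} (1996), 109--151.

\bibitem[LY23]{LY} T.T.Q. L\^e and T. Yu, \emph{Quantum traces for ${\rm SL}_n$-skein algebras}, arXiv:2303.08082.

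\bibitem[Sh20]{Shen} L. Shen, \emph{Duals of semisimple Poisson-Lie groups and cluster theory of moduli spaces of ${\rm G}$-local systems}, Int. Math. Res. Not., rnab094; arXiv:2003.07901.

\bibitem[SSW23]{SSW} L. Shen, Z. Sun and D. Weng, \emph{Intersections of dual ${\rm SL}_3$-webs}, arXiv:2311.15466.

\bibitem[S01]{S01} A.S. Sikora, \emph{${\rm SL}_n$-character varieties as spaces of graphs}, Trans. Amer. Math. Soc. {\bf 353} (2001), 2773--2804.

\bibitem[SW07]{SW} A.S. Sikora and B.W. Westbury, \emph{Confluence theory for graphs}, Algebr. Geom. Topol. {\bf 7} (2007), 439--478.

\end{thebibliography}

\end{document}
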